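\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mypar}[1]{\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\on}{\overline{\nu}}
\newcommand{\oB}{\overline{B}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Stability Region of Control over Lossy Networks without Acknowledgements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a noisy, partially observed linear plant can be stabilized in mean square if sensor and control packets are both dropped at random and the controller is not told which control packets arrived. This is the UDP-like problem of networked control. Its stability region was known under noiseless full state measurements, and we obtain it for every plant and over all nonlinear controllers. For memoryless links, the plant is stabilizable if and only if (1) the random Riccati equation of the sensor link is bounded in mean, and (2) one explicit linear matrix inequality, which couples the two links, is feasible. For single-input plants the inequality reduces to a closed-form threshold. We also show that linear controllers, even with arbitrary time-varying gains adapted to the sensor arrivals, do not attain this threshold in general. The results follow from a separation theorem that allows multiple, correlated and bursty links and unreliable acknowledgements: for the purpose of stabilization, the controller may act as if it were told the realized impulse response from its inputs to the measurements it receives.
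\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

When observations reach a Kalman filter over an erasure link, the error covariance obeys a random Riccati equation (RRE) \cite{Bruno}. Kar, Sinopoli and Moura \cite{KSM} proved that it has a unique invariant distribution, and Kar and Moura \cite{KM} described its rare events. The critical arrival probability for boundedness in mean was computed by Mo and Sinopoli \cite{MoSin} for non-degenerate systems and by Park and Sahai \cite{ParkSahai} in general; see \cite{Marelli} for random measurement matrices.

A main purpose of this theory is to close the loop, and then the control packets cross a lossy network too. Under a TCP-like protocol every control packet is acknowledged. The filter then knows the applied input, its covariance is the RRE, and estimation separates from control \cite{Schenato}. Under a UDP-like protocol there are no acknowledgements. The conditional law of the state becomes a Gaussian mixture with exponentially many components \cite{Lin}, the estimation error depends on the inputs, and the optimal controller is nonlinear \cite{Schenato}. Imer, Y\"uksel and Ba\c{s}ar \cite{Imer} and Schenato et al.\ \cite{Schenato} treated the case in which each received measurement gives the whole state without noise. To our knowledge, the question of which noisy, partially observed plants can be stabilized has remained open since then.

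This paper answers that question. Its contributions are the following.
\begin{enumerate}
\item \mypar{Separation for stability} A plant is stabilizable if and only if the RRE is bounded in mean and a noiseless least squares problem has finite value. The information pattern of that problem does not depend on the control.
\item \mypar{The stability region} For memoryless links, the second condition is a linear matrix inequality (LMI). No rank, diagonalizability or minimum phase assumption is made.
\item \mypar{Closed forms} If the input is scalar, or the input matrix is invertible, the critical arrival probability of the control link is an explicit function of that of the sensor link.
\item \mypar{Nonlinearity is necessary} There are second order plants, and intervals of arrival probabilities, for which a nonlinear controller stabilizes and no linear one does.
\end{enumerate}

Our controller adds a bounded perturbation to its inputs and reads the fate of its packets from the plant output. This idea has precedents. Epstein, Shi and Murray \cite{Epstein} enlarge the input so that its arrival can be detected from the next measurement, and Sahai and Mitter \cite{SahaiMitter} use the plant to carry channel feedback. We also use parity relations, which are standard in failure detection \cite{ChowWillsky}. The difficulty here is that one noisy measurement must identify many packets while the state is unknown and heavy tailed, and none of the stability margin may be spent on doing so. Our main observation is that, in a block of any length, at most $N$ measurements fail to satisfy a parity relation, where $N$ is the state dimension. Restarting the controller at those times costs a factor that does not depend on the block length.

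The paper proceeds as follows. Section~\ref{form} gives the model and the known results, and Section~\ref{prel} introduces the objects that appear in the criterion. The theorems are stated in Section~\ref{main}. Section~\ref{lower} proves a lower bound for all controllers, Section~\ref{upper} constructs a stabilizing one, and Section~\ref{proofs} completes the proofs of the general criteria. Closed forms are derived in Section~\ref{comp} and illustrated in Section~\ref{example}. Section~\ref{concl} lists what remains open.

\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ for the Euclidean and induced norms, $\|\cdot\|_F$ for the Frobenius norm, $X'$ for the transpose, and $|x|_S^2=x'Sx$. The symbols $\succeq$ and $\succ$ denote the semidefinite and definite orders, and $\rho(\cdot)$ is the spectral radius. For a sequence $\{z_t\}_{t\ge0}$, we put $z_{<t}=(z_0,\dots,z_{t-1})$, and similarly $z_{\le t}$ and $z_{\ge t}$.

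\textbf{Positive maps.} If a linear map $\mathcal L$ preserves the positive semidefinite cone, then $\rho(\mathcal L)<1$ if and only if $\mathcal L(X)\prec X$ for some $X\succ0$.

\textbf{Minimum energy control.} Let $(A,B)$ be stabilizable, with $B$ a column. Let $S_\varepsilon$ be the optimal cost matrix for $x_{t+1}=Ax_t+Bp_t$ with cost $\sum_t(\varepsilon\|x_t\|^2+p_t^2)$, and put
\begin{equation}\label{Sstar}
S=\lim_{\varepsilon\downarrow0}S_\varepsilon,\qquad \beta=1+B'SB,\qquad K=-\beta^{-1}B'SA .
\end{equation}
We use the following standard facts \cite{LR,BMF}. The matrix $S$ is the maximal solution of $S=A'SA-A'SB(1+B'SB)^{-1}B'SA$. It vanishes on the spectral subspace of $A$ for the closed unit disc. Finally, $\beta=\prod_i\max(1,|\lambda_i(A)|^2)$.

\section{Problem Formulation}\label{form}

\subsection{Setup}

The plant is
\begin{equation}\label{plant}
x_{t+1}=Ax_t+B_tu_t+w_t,\qquad y_t=C_tx_t+v_t ,
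\end{equation}
with $x_t\in\mathbb R^N$ and $u_t\in\mathbb R^m$. The random matrices $C_t$ and $B_t$ record which sensor and control packets get through. A further random variable $a_t$ represents whatever acknowledgement is returned, and it may be constant. We call $\theta_t=(C_t,B_t,a_t)$ the channel state.

A \emph{controller} chooses $u_t$ as a measurable function of $(y_{\le t},C_{\le t},a_{<t})$ and of independent private randomness. It does not see $B_t$. The plant is \emph{stabilizable} if some controller gives $\sup_t\E\|x_t\|^2<\infty$.

\textbf{Assumption (E)}: The vectors $x_0,w_t,v_t$ are centered Gaussian, independent of each other and of $\theta$, with covariances $P_0\succeq0$, $Q\succeq qI$ for some $q>0$, and $R\succ0$. The process $\theta$ is stationary and takes finitely many values. There is $c\ge1$ such that
\begin{equation}\label{mix}
c^{-1}\,\E X\,\E Y\le\E[XY]\le c\,\E X\,\E Y
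\end{equation}
for every $s$ and all nonnegative functions $X$ of $\theta_{<s}$ and $Y$ of $\theta_{\ge s}$.

Assumption (E) is in force throughout. Condition \eqref{mix} holds for i.i.d.\ channels. It also holds for functions of a stationary finite Markov chain with positive transition probabilities, such as Gilbert--Elliott links. Two special cases will be used.
\begin{itemize}
\item The channel is \emph{memoryless} if $\{C_t\}$ and $\{(B_t,a_t)\}$ are independent i.i.d.\ sequences.
\item The \emph{UDP model} of \cite{Schenato} is the memoryless channel with $C_t=\gamma_tC$, $B_t=\nu_tB$ and $a_t$ constant. Here $\gamma_t,\nu_t$ are Bernoulli variables with means $\og\in(0,1]$ and $\on\in(0,1)$.
\end{itemize}

The RRE of the sensor link is
\begin{equation}\label{RRE}
P_{t+1}=AP_tA'+Q-AP_tC_t'(C_tP_tC_t'+R)^{-1}C_tP_tA' .
\end{equation}
It is \emph{bounded in mean} if $\sup_t\E\|P_t\|<\infty$. It describes the filter of the uncontrolled plant. Without acknowledgements, it is in general not the error covariance in closed loop.

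\subsection{Prior work}\label{prior}

Consider Bernoulli links and an unstable matrix $A$, with $(C,A)$ detectable and $(A,B)$ stabilizable.

The RRE is bounded in mean exactly when $\og$ exceeds a critical value $\og_c$ \cite{Bruno}, which is computed in \cite{ParkSahai}. If the eigenvalues of $A$ have distinct moduli, then $\og_c=1-\rho(A)^{-2}$ \cite{MoSin}. With acknowledgements, the stability region is a rectangle in the $(\og,\on)$ plane. For a scalar input, its second side is $\on>1-1/\beta$ \cite{Schenato,Elia}.

Without acknowledgements, if $C$ is invertible and there is no measurement noise, the optimal controller is linear and is given by coupled Riccati equations \cite{Imer,Schenato}. If $B$ is also invertible, the region is
\begin{equation}\label{old}
\rho(A)^2(\og+\on-2\og\,\on)<\og+\on-\og\,\on .
\end{equation}
For noisy partial measurements, the best constant-gain linear controller is studied in \cite{SinLin}, and estimators are studied in \cite{Epstein,Lin}. Our general criteria are proved without using these results.

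\section{Some key preliminary results}\label{prel}

\subsection{Unobserved subspaces}

\begin{definition}[Unobserved growth]
For $s\le t$, let
\[
V_{s,t}=\{z\in\mathbb R^N:\ C_rA^{r-s}z=0\ \text{ for } s\le r<t\},
\]
and let $\Pi_{s,t}$ be the orthogonal projection on $V_{s,t}$. Put
\begin{equation}
g_{s,t}=\|A^{t-s}\Pi_{s,t}\|,\qquad \Gamma=\sum_{t\ge0}\E g_{0,t}^2 .
\end{equation}
\end{definition}

The variable $g_{s,t}$ depends only on $\theta_s,\dots,\theta_{t-1}$. The subspaces $V_{s,t}$ decrease in $t$ from $V_{s,s}=\mathbb R^N$, so they change at most $N$ times.

\begin{proposition}\label{kalman}
For every controller and every $t$,
\[
\E\|x_t\|^2\ \ge\ \E\tr P_t\ \ge\ q\sum_{k<t}\E g_{0,k}^2 .
\]
\end{proposition}
The proof is in Appendix~\ref{appA}.

\subsection{Implicit acknowledgements}

\begin{definition}[Implicit acknowledgement]
For $j<r$, the implicit acknowledgement of packet $j$ at time $r$ is the matrix
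\[
H_{r,j}=C_rA^{r-1-j}B_j .
\]
For $s\le t$, let $\HH_{s,t}$ be the finite $\sigma$-algebra generated by $C_r$ for $s\le r\le t$, by $a_r$ for $s\le r<t$, and by $H_{r,j}$ for $s\le j<r\le t$.
\end{definition}

In the UDP model, $H_{r,j}$ reveals $\nu_j$ if $\gamma_r=1$ and $CA^{r-1-j}B\neq0$. Otherwise it reveals nothing. In general, \eqref{plant} gives
\begin{equation}\label{output}
y_t=C_tA^tx_0+\sum_{j<t}H_{t,j}u_j+\sum_{j<t}C_tA^{t-1-j}w_j+v_t .
\end{equation}

\begin{definition}[Response]
A response is a sequence of $m\times N$ random matrices $F_t$, $t\ge0$, such that $F_t$ is $\HH_{0,t}$-measurable. Its trajectory is
\begin{equation}\label{resp}
\Phi_0=I,\qquad \Phi_{t+1}=A\Phi_t+B_tF_t .
\end{equation}
Minimizing over responses, define
\begin{equation}
J_T=\min\sum_{t=0}^T\E\|\Phi_t\|_F^2,\qquad J=\sup_TJ_T .
\end{equation}
\end{definition}

Thus $u_t=F_tx_0$ steers a known initial state, without noise, using the implicit acknowledgements. Each $J_T$ is the value of a finite-dimensional least squares problem.

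\begin{proposition}\label{attain}
If $J<\infty$, some response satisfies $\sum_{t\ge0}\E\|\Phi_t\|_F^2\le J$.
\end{proposition}
See Appendix~\ref{appA} for the proof.

For a memoryless channel we need one more object. Put $\oB=\E B_0$, and for $j\le t$ let $\widehat B_{j,t}=\E[B_j\mid\HH_{0,t}]$. Given the sequence $\{C_r\}$, each remaining generator of $\HH_{0,t}$ involves only one pair $(B_j,a_j)$. These pairs therefore stay independent given $\HH_{0,t}$ and $C_{t+1}$. For the same reason $\widehat B_{j,j}=\oB$, and for $t>j$ the matrix $\widehat B_{j,t}$ is a function of $(B_j,a_j,C_{j+1},\dots,C_t)$ that depends only on $t-j$. Define
\begin{equation}\label{Theta}
D_{j,t}=A^{t-1-j}\big(\widehat B_{j,t}-\widehat B_{j,t-1}\big),\qquad
\Theta_k(U)=\E[D_{0,k}UD_{0,k}'],\qquad \Theta=\sum_{k\ge1}\Theta_k .
\end{equation}
The vector $D_{j,t}u_j$ is the correction of the state estimate caused by what is learned about packet $j$ at time $t$.

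Let $b$ bound $\|B_t\|$. Since $H_{r,j}$ is $\HH_{0,t}$-measurable for $j<r\le t$, the columns of $B_j-\widehat B_{j,t}$ lie in $V_{j+1,t+1}$. Hence, for $j<t$,
\begin{equation}\label{Dbound}
\|A^{t-1-j}(B_j-\widehat B_{j,t})\|\le2b\,g_{j+1,t},\qquad \|D_{j,t}\|\le4b\,g_{j+1,t}.
\end{equation}
In particular, the series defining $\Theta$ converges when $\Gamma<\infty$.

\subsection{A watermark}

The next lemma makes finitely many impulse responses distinguishable. The perturbation it needs does not depend on the size of the intended inputs.

\begin{lemma}\label{water}
Let $\mathcal M$ be a finite set of matrices of the same size with $m$ columns, and let $T\ge1$. There is $c_0$ with the following property. For every $\kappa>0$ there is a measurable rule that, given $u_0,\dots,u_{t-1}$ and any intended input $u_t^\ast$, selects $u_t$ with $\|u_t-u_t^\ast\|\le c_0\kappa$, in such a way that
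\begin{equation}\label{sep}
\Big\|\sum_{j<t}(G_j-\widetilde G_j)u_j\Big\|>2\kappa
\end{equation}
for all $t\le T$ and all distinct sequences $(G_j),(\widetilde G_j)\in\mathcal M^t$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal E=\mathcal M-\mathcal M$. Finitely many proper subspaces do not cover $\mathbb R^m$, so there is a vector $e$ with $\|Ee\|>4$ for every nonzero $E\in\mathcal E$. At time $j<T$, impose the constraints
\[
\Big\|E_ju_j+\sum_{i<j}E_iu_i\Big\|>2\kappa\qquad\text{for all }E_0,\dots,E_j\in\mathcal E\text{ with }E_j\ne0 .
\]
There are at most $|\mathcal E|^T$ of them. Consider the candidates $u_j^\ast+l\kappa e$ for integers $0\le l\le|\mathcal E|^T$. By the triangle inequality, each constraint excludes at most one candidate. Select the first candidate that is not excluded. Then \eqref{sep} is one of the constraints imposed at the last index where the two sequences differ.
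\end{IEEEproof}

\section{Main Results and Discussions}\label{main}

The first theorem holds for every channel satisfying (E).

\begin{theorem}\label{thm:sep}
The following are equivalent.
\begin{itemize}
\item[(i)] Some controller gives $\liminf_{n}\frac1n\sum_{t\le n}\E\|x_t\|^2<\infty$.
\item[(ii)] The RRE is bounded in mean, and $J<\infty$.
\item[(iii)] $\Gamma<\infty$ and $J<\infty$.
\item[(iv)] For some $T$, a deterministic $T$-periodic controller that clears its memory every $T$ steps gives $\sup_t\E(\|x_t\|^2+\|u_t\|^2)<\infty$.
\end{itemize}
In particular, each of them is equivalent to stabilizability.
\end{theorem}

Without acknowledgements, the inputs affect what the controller learns. Theorem~\ref{thm:sep} removes this dual effect from the question of stability, because $\Gamma$ and $J$ are defined by the channel and $A$ alone. For memoryless channels, the condition on $J$ is an LMI.

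\begin{theorem}\label{thm:lmi}
Over a memoryless channel, the plant is stabilizable if and only if the RRE is bounded in mean and there is a matrix
\begin{equation}\label{LMI}
Z=\begin{bmatrix}X&Y'\\ Y&U\end{bmatrix}\succeq0
\qquad\text{with}\qquad
X\succ\begin{bmatrix}A&\oB\end{bmatrix}Z\begin{bmatrix}A&\oB\end{bmatrix}'+\Theta(U).
\end{equation}
\end{theorem}

We now specialize to the UDP model. Let $k_1<k_2<\cdots$ be the finite or infinite list of integers $k\ge0$ with $CA^kB\ne0$. The fate of packet $0$ is first revealed at time $k_i+1$ with probability
\[
\pi_i=\og(1-\og)^{i-1},
\]
independently of $\nu_0$. At that time $\widehat B_{0,t}$ jumps from $\on B$ to $\nu_0B$. Therefore
\begin{equation}\label{ThetaUDP}
\oB=\on B,\qquad \Theta(U)=\on(1-\on)\sum_i\pi_i\,A^{k_i}BUB'(A^{k_i})' .
\end{equation}
Together with the known value of $\og_c$, \eqref{LMI} and \eqref{ThetaUDP} give the UDP stability region of every plant.

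\begin{theorem}\label{thm:closed}
In the UDP model, let $\rho(A)>1$ and let $(A,B)$ be stabilizable. Suppose that $B$ is a column or is invertible, and define
\begin{equation}\label{Delta}
\Delta(\og)=
\begin{cases}
\displaystyle\sum_i\pi_i\,|A^{k_i}B|_S^2&\text{if $B$ is a column, with $S$ as in \eqref{Sstar}},\\[2mm]
\displaystyle(\rho(A)^2-1)\sum_i\pi_i\,\rho(A)^{2k_i}&\text{if $B$ is invertible}.
\end{cases}
\end{equation}
The plant is stabilizable if and only if the RRE is bounded in mean and
\begin{equation}\label{nuc}
\on>\on_c:=\frac{\Delta(\og)}{1+\Delta(\og)} .
\end{equation}
\end{theorem}

The matrix $C$ enters \eqref{ThetaUDP} only through the set of vanishing Markov parameters $CA^kB$. Suppose that none vanishes and that $\og>\og_c$. Then one noisy scalar sensor gives the same threshold for $\on$ as a sensor of the whole state, and for invertible $B$ the condition \eqref{nuc} becomes \eqref{old}. If $\og=1$, $CB\ne0$ and the input is scalar, then $\Delta=\beta-1$, which gives the TCP threshold. Nonminimum phase zeros, which limit time-invariant linear designs \cite{Elia,BMF}, carry no penalty.

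Call a controller \emph{linear} if $u_t$ is a linear function of $y_{\le t}$ whose coefficients are arbitrary functions of $t$ and $\gamma_{\le t}$. This class contains every linear feedback from a Kalman-type filter whose gains depend only on time and on the sensor arrivals.

\begin{theorem}\label{thm:linear}
In the UDP model, let the input and output be scalar, $(A,B)$ stabilizable, $\og<1$, and the RRE bounded in mean. Let $A$ have $n\ge1$ eigenvalues of modulus greater than one, counted with multiplicity. Suppose that $CA^kB\ne0$ for $0\le k\le n$, and that the ratios
\[
r_k=\frac{KA^kB}{CA^kB},
\]
with $K$ as in \eqref{Sstar}, satisfy $r_n\notin\{r_0,\dots,r_{n-1}\}$. Then there is $\varepsilon>0$ such that, for $\on_c<\on<\on_c+\varepsilon$, the plant is stabilizable but no linear controller stabilizes it.
\end{theorem}

Theorems~\ref{thm:sep} and~\ref{thm:lmi} are proved in Section~\ref{proofs}, Theorem~\ref{thm:closed} in Section~\ref{comp}, and Theorem~\ref{thm:linear} in Appendix~\ref{appB}.

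\section{A lower bound for all controllers}\label{lower}

We extract a response from an arbitrary controller by correlating its inputs with the process noise.

\begin{lemma}\label{lem:lower}
Every controller satisfies
\[
\liminf_{n\to\infty}\frac1n\sum_{t\le n}\E\|x_t\|^2\ \ge\ q\max(\Gamma,\,J/c).
\]
\end{lemma}

\begin{IEEEproof}
The bound $q\Gamma$ follows from Proposition~\ref{kalman}. For the other bound we may assume that every $x_t$ is square integrable.

Let $\omega_t$ consist of $x_0,w_{<t},v_{\le t}$ and the private randomness. It is independent of $\theta$. By \eqref{output} and induction, $u_t$ is measurable with respect to $\sigma(\omega_t)\vee\HH_{0,t}$. Put $W_t=\E[B_t'B_t\mid\HH_{0,t}]$, so that $\E[u_t'W_tu_t]=\E\|B_tu_t\|^2<\infty$. Projecting $u_t$ on the range of $W_t$ preserves both $B_tu_t$ and the stated measurability. Since $W_t$ takes finitely many values, we may thus assume that $u_t$ is square integrable.

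For $1\le s\le t$, condition on the whole channel sequence and set
\[
F^s_t=\E[u_tw_{s-1}'\mid\theta]\,Q^{-1},\qquad \Phi^s_t=\E[x_tw_{s-1}'\mid\theta]\,Q^{-1}.
\]
Then $F^s_t$ is $\HH_{0,t}$-measurable. Given $\theta$, the vector $w_{s-1}$ is independent of $(x_{s-1},u_{s-1})$ and of the later noises. Hence \eqref{plant} gives
\[
\Phi^s_s=I,\qquad \Phi^s_{t+1}=A\Phi^s_t+B_tF^s_t .
\]

Now $\HH_{0,t}\subset\sigma(\theta_{<s})\vee\HH_{s,t}$, because $H_{r,j}$ with $j<s$ is determined by $\theta_j$ and $C_r$. So, for each fixed value of $\theta_{<s}$, the sequence $\{F^s_t\}_{t\ge s}$ is a response for the channel shifted by $s$. By stationarity and the lower bound in \eqref{mix},
\begin{equation}\label{each}
\sum_{t=s}^{s+T}\E\|\Phi^s_t\|_F^2\ge J_T/c .
\end{equation}

Given $\theta$, the coordinates of the vectors $Q^{-1/2}w_{s-1}$ are orthonormal. Bessel's inequality yields
\[
\E\|x_t\|^2\ge\sum_{s=1}^t\E\|\Phi^s_tQ^{1/2}\|_F^2\ge q\sum_{s=1}^t\E\|\Phi^s_t\|_F^2 .
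\]
Summing over $t\le n$ and using \eqref{each} gives $\sum_{t\le n}\E\|x_t\|^2\ge q(n-T)J_T/c$. Divide by $n$, let $n\to\infty$, and then let $T\to\infty$.
\end{IEEEproof}

\section{A stabilizing controller}\label{upper}

In this section $\Gamma<\infty$ and $J<\infty$. Fix a response as in Proposition~\ref{attain}. Let $F_{r,t}$ and $\Phi_{r,t}$, $t\ge r$, be this response and its trajectory for the channel shifted by $r$. Thus $F_{r,t}$ is $\HH_{r,t}$-measurable, and $\Phi_{r,t}$ depends only on $\theta_r,\dots,\theta_{t-1}$.

The first two subsections treat the noiseless plant and supply the controller with implicit acknowledgements. The last two remove both idealizations.

\subsection{Steering an unknown state}\label{steer}

Start at time $s$ from an unknown state $x_s=z$, and suppose that the data generating $\HH_{s,t}$ are available at time $t$. Form the residuals
\begin{equation}\label{resid}
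\widetilde y_r=y_r-\sum_{s\le j<r}H_{r,j}u_j,\qquad s\le r\le t .
\end{equation}
Without noise, $\widetilde y_r=C_rA^{r-s}z$. Let $\widehat z_t$ be the minimum norm least squares solution of these equations, and put $\widehat z_{s-1}=0$. The \emph{steering rule started at $s$} is
\begin{equation}\label{rule}
h_r=A^{r-s}(\widehat z_r-\widehat z_{r-1}),\qquad u_t^\ast=\sum_{r=s}^tF_{r,t}h_r .
\end{equation}
Each newly observed part of the state is thus handed to its own copy of the response.

\begin{lemma}\label{lem:steer}
Without noise, the inputs $u_t=u_t^\ast$ give $x_t=\Psi_{s,t}z$, where the matrix $\Psi_{s,t}$ depends only on $\theta_s,\dots,\theta_{t-1}$, and
\[
\Lambda:=\sum_{t\ge0}\E\|\Psi_{0,t}\|^2\le(N+1)\,c\,\Gamma J .
\]
\end{lemma}

\begin{IEEEproof}
We have $\widehat z_r=(I-\Pi_{s,r+1})z$, so $h_r=A^{r-s}(\Pi_{s,r}-\Pi_{s,r+1})z$ and
\[
A^{t-s}z=A^{t-s}\Pi_{s,t}z+\sum_{r=s}^{t-1}A^{t-r}h_r .
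\]
By linearity and \eqref{resp},
\[
\Psi_{s,t}=A^{t-s}\Pi_{s,t}+\sum_{r=s}^{t-1}\Phi_{r,t}A^{r-s}(\Pi_{s,r}-\Pi_{s,r+1}).
\]
The difference $\Pi_{s,r}-\Pi_{s,r+1}$ is the orthogonal projection on a subspace of $V_{s,r}$, and it is nonzero for at most $N$ values of $r$. Since $\Phi_{t,t}=I$, the Cauchy--Schwarz inequality gives
\[
\|\Psi_{s,t}\|^2\le(N+1)\sum_{r=s}^t\|\Phi_{r,t}\|^2g_{s,r}^2 .
\]
Here $g_{s,r}$ is a function of $\theta_{<r}$ and $\Phi_{r,t}$ is a function of $\theta_{\ge r}$. Apply \eqref{mix} and sum over $t$.
\end{IEEEproof}

\subsection{Restarts}

Call a time $t\ge0$ \emph{new} if $V_{0,t+1}\ne V_{0,t}$. There are at most $N$ new times, and the controller recognizes them from $C_{\le t}$.

The \emph{restarted rule} starts the steering rule at time $0$ and starts it afresh at each new time. New times are always defined relative to time $0$, regardless of the restarts. If $t_1<\dots<t_l$ are the new times strictly between $0$ and $T$, then without noise $x_T=\Xi_Tx_0$, where
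\begin{equation}\label{Xi}
\Xi_T=\Psi_{t_l,T}\,\Psi_{t_{l-1},t_l}\cdots\Psi_{0,t_1},
\end{equation}
and $\Xi_T=\Psi_{0,T}$ if $l=0$.

\begin{lemma}\label{lem:restart}
We have $\sum_{T\ge1}\E\|\Xi_T\|^2<\infty$.
\end{lemma}

\begin{IEEEproof}
Bound $\|\Xi_T\|^2$ by the sum, over all $l\le N$ and all deterministic $0<t_1<\dots<t_l<T$, of the products of the squared norms of the factors in \eqref{Xi}. The factors of each product depend on consecutive disjoint time intervals. Applying \eqref{mix} $l$ times and summing over $T$, we get
\[
\sum_{T\ge1}\E\|\Xi_T\|^2\le\sum_{l=0}^Nc^{\,l}\Lambda^{l+1}<\infty .
\]
\end{IEEEproof}

From now on, fix $T$ such that
\begin{equation}\label{chooseT}
c\,\E\|\Xi_T\|^2\le1/8 .
\end{equation}

\subsection{Decoding the implicit acknowledgements}

The restarted rule needs no implicit acknowledgement at time $0$ or at a new time. At any other time $t<T$, it needs $H_{t,j}$ for $s\le j<t$, where $s$ is the most recent start.

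Let $t$ be such a time. The matrix $C_tA^t$ vanishes on $V_{0,t}$, which is the intersection of the kernels of $C_rA^r$ over the new times $r<t$. So there are matrices $L_{t,r}$, which we fix as functions of $C_{\le t}$, with
\[
C_tA^t=\sum_{r<t,\ r\text{ new}}L_{t,r}C_rA^r .
\]
By \eqref{output}, the initial state cancels from the parity residual
\begin{equation}\label{syn}
\sigma_t:=y_t-\sum_{r<t,\ r\text{ new}}L_{t,r}y_r=\sum_{j<t}G_{t,j}u_j+\eta_t,
\qquad
G_{t,j}=H_{t,j}-\sum_{j<r<t,\ r\text{ new}}L_{t,r}H_{r,j}.
\end{equation}
The term $\eta_t$ is linear in the block noise $\zeta=(w_{<T},v_{<T})$, with coefficients depending only on $C_{\le t}$. Thus $\|\eta_t\|\le c_1\|\zeta\|$ for a constant $c_1$. There is no new time strictly between $s$ and $t$, so
\begin{equation}\label{GH}
G_{t,j}=H_{t,j}\qquad\text{for } s\le j<t .
\end{equation}

Let $\mathcal M$ be the finite set of all possible values of the matrices $G_{t,j}$ with $j<t<T$. For a parameter $\kappa>0$, the controller acts as follows at time $t<T$.
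\begin{enumerate}
\item If $t=0$ or $t$ is new, it starts the steering rule afresh.
\item Otherwise, it finds a sequence $(\widehat G_j)\in\mathcal M^t$ that minimizes $\|\sigma_t-\sum_{j<t}\widehat G_ju_j\|$, breaking ties in a fixed order. It records $\widehat G_j$ as the value of $H_{t,j}$ for $s\le j<t$.
\item It computes $u_t^\ast$ from \eqref{resid} and \eqref{rule}, using the recorded values, the noisy outputs and the inputs actually sent. On recorded data that cannot occur, $F_{r,t}$ is taken to be zero.
\item It sends the input $u_t$ selected by Lemma~\ref{water}.
\end{enumerate}
At time $T$ it clears its memory and repeats the procedure, with time counted from the start of the new block.

By \eqref{sep}, \eqref{syn} and \eqref{GH}, all values recorded in a block are correct on the event
\begin{equation}\label{good}
\Omega=\{c_1\|\zeta\|\le\kappa\}.
\end{equation}
This event does not involve the state at the start of the block.

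\subsection{Mean square stability}

\begin{lemma}\label{lem:upper}
For $\kappa$ large enough, this controller gives $\sup_t\E(\|x_t\|^2+\|u_t\|^2)<\infty$.
\end{lemma}

\begin{IEEEproof}
Fix the channel states and the recorded values in a block. There are finitely many possibilities, and their set does not depend on $\kappa$. For each of them, the states and inputs in the block are linear functions of $x_0$, of $\zeta$, and of the perturbations $u_t-u_t^\ast$. The perturbations have norm at most $c_0\kappa$. If the recorded values are correct, the coefficient of $x_0$ in $x_T$ is $\Xi_T$. Hence there is $c_2$, independent of $\kappa$, such that
\begin{align}
\|x_t\|+\|u_t\|&\le c_2(\|x_0\|+\|\zeta\|+\kappa),\qquad t<T,\label{inblock}\\
\|x_T\|&\le\big(\|\Xi_T\|\mathbb I_\Omega+c_2\mathbb I_{\Omega^C}\big)\|x_0\|+c_2(\|\zeta\|+\kappa).\label{endblock}
\end{align}
Choose $\kappa$ so that $c_2^2\,\Prob(\Omega^C)\le1/8$.

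The same bounds hold in the block starting at time $kT$. The noise of that block is independent of $x_{kT}$. Its matrix $\Xi_T$ is a function of $\theta_{\ge kT}$, whereas $\E[\|x_{kT}\|^2\mid\theta]$ is a function of $\theta_{<kT}$. Squaring \eqref{endblock} and using \eqref{mix} and \eqref{chooseT}, we obtain
\[
\E\|x_{(k+1)T}\|^2\le2\Big(\frac18+\frac18\Big)\E\|x_{kT}\|^2+2c_2^2\,\E(\|\zeta\|+\kappa)^2 .
\]
So $\E\|x_{kT}\|^2$ is bounded in $k$, and \eqref{inblock} covers the inputs and the other times.
\end{IEEEproof}

\section{Proofs of Theorems}\label{proofs}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sep}]
Lemma~\ref{lem:lower} shows that (i) implies (iii), and Lemma~\ref{lem:upper} shows that (iii) implies (iv). Clearly (iv) implies (i). When these hold, the first inequality of Proposition~\ref{kalman} gives (ii). The second inequality shows that (ii) implies (iii).
\end{IEEEproof}

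\begin{remark}
Taking $B_t=I$, for which $J=N$, shows that the RRE is bounded in mean if and only if $\Gamma<\infty$, whatever $P_0$ is. In the setting of \cite{KSM,KM}, this says that the invariant distribution has a finite mean. Indeed, the backward iterates of the RRE from $P_0=0$ increase, have the laws of the $P_t$, and converge to a matrix with the invariant law, so monotone convergence applies.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lmi}]
By Theorem~\ref{thm:sep} and Proposition~\ref{kalman}, we may assume $\Gamma<\infty$. We must show that $J<\infty$ if and only if \eqref{LMI} is feasible.

For an $m\times N$ matrix $F$, define the positive map
\begin{equation}\label{LF}
\mathcal L_F(X)=(A+\oB F)X(A+\oB F)'+\Theta(FXF').
\end{equation}
If $Z$ solves \eqref{LMI}, then $X\succ0$. With $F=YX^{-1}$ we have $U\succeq FXF'$, and hence $\mathcal L_F(X)\prec X$. Conversely, if $X\succ0$ and $\mathcal L_F(X)\prec X$, then $Y=FX$ and $U=FXF'$ solve \eqref{LMI}. So \eqref{LMI} is feasible if and only if $\rho(\mathcal L_F)<1$ for some $F$.

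For any response, put $\widehat\Phi_t=\E[\Phi_t\mid\HH_{0,t}]=A^t+\sum_{j<t}A^{t-1-j}\widehat B_{j,t}F_j$. Then
\begin{equation}\label{mart}
\widehat\Phi_{t+1}=A\widehat\Phi_t+\oB F_t+\sum_{j\le t}D_{j,t+1}F_j .
\end{equation}
Given $\HH_{0,t}$ and $C_{t+1}$, the matrices $D_{j,t+1}$, $j\le t$, are independent and centered, and everything else on the right side is fixed. Also, $D_{j,t+1}$ is independent of $F_j$, since it is a function of $(B_j,a_j,C_{j+1},\dots,C_{t+1})$. Write
\[
Z_t=\E\begin{bmatrix}\widehat\Phi_t\\F_t\end{bmatrix}\begin{bmatrix}\widehat\Phi_t\\F_t\end{bmatrix}'
=\begin{bmatrix}X_t&Y_t'\\Y_t&U_t\end{bmatrix}.
\]
It follows that $X_0=I$ and
\begin{equation}\label{second}
X_{t+1}=\begin{bmatrix}A&\oB\end{bmatrix}Z_t\begin{bmatrix}A&\oB\end{bmatrix}'+\sum_{j\le t}\Theta_{t+1-j}(U_j).
\end{equation}

Suppose that $J<\infty$, and take the response of Proposition~\ref{attain}. Project the columns of $F_t$ on the range of $\E[B_0'B_0]$, which does not change the trajectory. By \eqref{resp}, $\sum_t\E\|B_tF_t\|_F^2<\infty$. As $B_t$ is independent of $F_t$, this gives $\sum_t\E\|F_t\|_F^2<\infty$. Hence $Z=\sum_tZ_t$ converges. Summing \eqref{second} shows that the two sides of the strict inequality in \eqref{LMI} differ by $I$, so \eqref{LMI} is feasible.

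Conversely, suppose that $\rho(\mathcal L_F)<1$, and define a response recursively by $F_t=F\widehat\Phi_t$. By \eqref{second}, the partial sums $\Sigma_n=\sum_{t\le n}X_t$ satisfy $\Sigma_{n+1}\preceq I+\mathcal L_F(\Sigma_n)$. They are therefore bounded by $\sum_k\mathcal L_F^k(I)$. So $\sum_t\E\|\widehat\Phi_t\|_F^2$ and $\sum_t\E\|F_t\|_F^2$ are finite. Finally,
\[
\Phi_t-\widehat\Phi_t=\sum_{j<t}A^{t-1-j}(B_j-\widehat B_{j,t})F_j ,
\]
and the summands are independent and centered given $\HH_{0,t}$. By \eqref{Dbound} and the independence of $g_{j+1,t}$ and $F_j$,
\[
\sum_t\E\|\Phi_t-\widehat\Phi_t\|_F^2\le4b^2\,\Gamma\sum_j\E\|F_j\|_F^2<\infty .
\]
Thus $J<\infty$.
\end{IEEEproof}

\section{Computations with the stability criterion}\label{comp}

We prove Theorem~\ref{thm:closed} by solving \eqref{LMI} with the data \eqref{ThetaUDP}. We may assume that the RRE is bounded in mean. Then $\sum_i\pi_i\|A^{k_i}B\|^2<\infty$ by \eqref{Dbound}, so $\Delta(\og)$ is finite.

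\textbf{Scalar input.} Put $G=\on F$ and $A_G=A+BG$. The map \eqref{LF} becomes
\[
\mathcal L_F(X)=A_GXA_G'+(GXG')\,W,\qquad W=\frac{1-\on}{\on}\sum_i\pi_i\,A^{k_i}BB'(A^{k_i})' .
\]
Its second term has rank one as a map of $X$. Expand $\sum_k\mathcal L_F^k$ according to the number of occurrences of that term. The series converges if and only if $\rho(A_G)<1$ and
\[
\tr(E_GW)<1,\qquad\text{where }E_G=\sum_{t\ge0}(A_G^t)'G'GA_G^t .
\]
For every stabilizing $G$ we have $S_\varepsilon\preceq E_G+\varepsilon\sum_t(A_G^t)'A_G^t$, so $S\preceq E_G$. The optimal gain for $S_\varepsilon$ is stabilizing and satisfies $E_G\preceq S_\varepsilon$. Hence the infimum of $\tr(E_GW)$ over stabilizing $G$ is
\begin{equation}\label{varrho}
\varrho:=\tr(SW)=\frac{1-\on}{\on}\,\Delta(\og).
\end{equation}
The condition $\varrho<1$ is \eqref{nuc}. The number $\varrho$ has a direct meaning: it is the least input energy needed to remove the estimate corrections caused by one unit of input energy.

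\textbf{Invertible input matrix.} Absorbing $B$ in the input, we may take $B=I$, keeping the same $k_i$. We may also allow complex Hermitian $Z$ in \eqref{LMI}, because the real part of a solution is a solution. With the $k_i$ fixed, feasibility is then invariant under complex similarity of $A$.

If $A$ is a scalar $\lambda$, put $d=\sum_i\pi_i|\lambda|^{2k_i}$. Feasibility means that
\[
\min_{f\in\mathbb C}\Big(|\lambda+\on f|^2+\on(1-\on)d|f|^2\Big)=\frac{|\lambda|^2(1-\on)d}{\on+(1-\on)d}<1,
\]
that is,
\begin{equation}\label{scalar}
\on>(1-\on)(|\lambda|^2-1)\,d .
\end{equation}
Condition \eqref{nuc} says exactly that \eqref{scalar} holds for every eigenvalue of $A$.

For general $A$, compressing \eqref{LMI} to a left eigenvector gives the scalar problem, so \eqref{nuc} is necessary. If \eqref{nuc} holds, then \eqref{LMI} is feasible for the diagonal matrix of the eigenvalues of $A$. Conjugating a triangular form of $A$ by diagonal matrices, we can send its off-diagonal entries to zero without increasing the modulus of any entry of any power. The series \eqref{ThetaUDP} then converges to that of the diagonal matrix, by dominated convergence. Since the inequality in \eqref{LMI} is strict, it is feasible for $A$. This proves Theorem~\ref{thm:closed}.

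\section{A Second Order Example}\label{example}

We add a stable mode to the scalar system with pole $\sqrt2$ considered in \cite{KM}:
\[
A=\begin{bmatrix}\sqrt2&0\\0&1/2\end{bmatrix},\qquad B=\begin{bmatrix}1\\1\end{bmatrix},\qquad C=\begin{bmatrix}1&\pm1\end{bmatrix}.
\]
For either sign, the RRE is bounded in mean exactly when $\og>1/2$; see Subsection~\ref{prior}. We have $S=\operatorname{diag}(1,0)$, $|A^kB|_S^2=2^k$ and $CA^kB=2^{k/2}\pm2^{-k}$. With the plus sign no Markov parameter vanishes, and $\Delta(\og)=\og/(2\og-1)$. With the minus sign only $CB$ vanishes, and $\Delta(\og)$ doubles. For $\og>1/2$, the stability conditions are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Protocol and sensor & Condition & Threshold at $\og=3/4$\\
\hline
TCP, either sensor & $\on>1/2$ & $0.50$\\
UDP, $C=[1\ \ 1]$ & $\on>\og/(3\og-1)$ & $0.60$\\
UDP, $C=[1\ \ {-1}]$ & $\on>2\og/(4\og-1)$ & $0.75$\\
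\hline
\end{tabular}
\end{center}
For $C=[1\ \ 1]$, Theorem~\ref{thm:linear} applies with $n=1$, because $r_k$ is a fixed nonzero multiple of $2^{k/2}/(2^{k/2}+2^{-k})$. So for every $\og\in(1/2,1)$ there is an interval of values of $\on$ on which only nonlinear controllers stabilize this plant.

\section{Conclusions}\label{concl}

Mean square stabilization without acknowledgements is possible exactly when the RRE is bounded in mean and the noiseless plant can be steered at finite cost using implicit acknowledgements. For memoryless links the second condition is an LMI, and for a scalar input it is the threshold \eqref{nuc}.

Three questions are not settled here. First, our block length and watermark can be very large, and we do not determine the optimal quadratic cost. Second, for channels with memory the criterion is the boundedness of the sequence $J_T$, and we give no finite test for it. Third, actuators that hold their last input are outside the model \eqref{plant}.

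\appendices

\section{Proofs of Propositions~\ref{kalman} and~\ref{attain}}\label{appA}

\begin{IEEEproof}[Proof of Proposition~\ref{kalman}]
Condition on $\theta$ and on the private randomness. Let $x_t^\circ,y_t^\circ$ be the state and output under zero input. By \eqref{output} and induction, $u_s$ is a function of $y^\circ_{\le s}$. Hence $x_t-x_t^\circ$ is a function of $y^\circ_{<t}$. Since $P_t$ is the minimum error covariance for estimating $x_t^\circ$ from $y^\circ_{<t}$, the first inequality follows.

For the second inequality, keep $\theta$ and $t$ fixed. For $1\le s\le t$, realize $w_{s-1}$ as a sum $\xi_s+\xi_s^\ast$ of independent centered Gaussian vectors with covariances $q\Pi_{s,t}$ and $Q-q\Pi_{s,t}$. Since $\xi_s\in V_{s,t}$, the vectors $\xi_s$ do not affect $y^\circ_{<t}$. Their contribution $\sum_sA^{t-s}\xi_s$ to $x_t^\circ$ is therefore independent of the pair formed by $y^\circ_{<t}$ and the rest of $x_t^\circ$. Consequently,
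\[
\tr P_t\ge q\sum_{s=1}^t\|A^{t-s}\Pi_{s,t}\|_F^2\ge q\sum_{s=1}^tg_{s,t}^2 .
\]
Take expectations and use stationarity.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{attain}]
Let $\Phi^{(T)}$ be an optimal trajectory for $J_T$. For fixed $t$, the random matrices $\Phi_t^{(T)}$, $T\ge t$, form a bounded sequence in a finite-dimensional subspace of $L^2$. Along a diagonal subsequence, they converge to a limit $\Phi_t$ for every $t$. The set of products $B_tF_t$, with $F_t$ measurable with respect to $\HH_{0,t}$, is a finite-dimensional subspace and hence is closed. It therefore contains $\Phi_{t+1}-A\Phi_t$. So $\Phi$ is the trajectory of a response, and every partial sum of its cost is at most $J$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:linear}}\label{appB}

We have $0<\Delta(\og)<\infty$, because $CB\ne0$, $B'SB=\beta-1>0$, and the RRE is bounded in mean. Thus $\on_c\in(0,1)$. Let $\on$ range over a compact neighborhood of $\on_c$ in $(0,1)$. The constants $c_3,c_4,c_5$ below are independent of $\on$ and of the controller.

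Suppose that a linear controller stabilizes the plant. Then $\E u_t^2$ is bounded as well, by \eqref{plant}. Put
\[
\widehat x_t=\E[x_t\mid\HH_{0,t},x_0,w_{<t},v_{\le t}],\qquad p_t=\on u_t,\qquad e_t=p_t-K\widehat x_t .
\]
Let $\langle\cdot\rangle$ denote time averages of expectations, taken along a subsequence on which all the averages below converge.

\textbf{An energy balance.} As in \eqref{mart},
\begin{equation}\label{xhat}
\widehat x_{t+1}=A\widehat x_t+Bp_t+w_t+\sum_{j\le t}D_{j,t+1}u_j .
\end{equation}
The orthogonality used for \eqref{second} gives
\[
\langle|\widehat x|_S^2\rangle=\langle|A\widehat x+Bp|_S^2\rangle+\tr(SQ)+\varrho\langle p^2\rangle,
\]
with $\varrho$ as in \eqref{varrho}. The Riccati equation for $S$ gives the identity $p^2+|Ax+Bp|_S^2=|x|_S^2+\beta(p-Kx)^2$. Combining the two,
\begin{equation}\label{balance}
(1-\varrho)\langle p^2\rangle=\beta\langle e^2\rangle+\tr(SQ).
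\end{equation}
Since $\tr(SQ)>0$, we have $\langle p^2\rangle>0$.

\textbf{The error after a gap.} Condition on a sensor sequence in the event
\[
\mathcal O_t=\{\gamma_{t+1}=\dots=\gamma_{t+n}=0,\ \gamma_{t+n+1}=1\},
\]
and let $\|\cdot\|_2$ be the conditional $L^2$ norm. The inputs $u_t,\dots,u_{t+n}$ do not depend on $\nu_t,\dots,\nu_{t+n}$. By linearity, $p_{t+n+1}$ depends on these variables only through a term $\lambda y_{t+n+1}$, where $\lambda$ is now a constant. All of them are revealed in $\HH_{0,t+n+1}$, since $CA^kB\ne0$ for $k\le n$. Therefore
\[
e_{t+n+1}=\sum_{j=0}^n(\lambda-r_{n-j})(CA^{n-j}B)(\nu_{t+j}-\on)u_{t+j}+e^\ast,
\]
where $e^\ast$ is a function of the noises, $x_0$ and $\nu_{<t}$. The $n+2$ terms on the right are orthogonal.

Let $2\delta=\min_{k<n}|r_n-r_k|>0$. Either $|\lambda-r_n|\ge\delta$, or $|\lambda-r_k|\ge\delta$ for all $k<n$. Accordingly,
\begin{equation}\label{alt}
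\|p_t\|_2\le c_3\|e_{t+n+1}\|_2\qquad\text{or}\qquad\max_{1\le j\le n}\|p_{t+j}\|_2\le c_3\|e_{t+n+1}\|_2 .
\end{equation}

We show that the second alternative also bounds $p_t$. Put $A_K=A+BK=(I-\beta^{-1}BB'S)A$. The spectral subspace of $A$ for the closed unit disc is annihilated by $S$ and $K$, and it is invariant under both factors of $A_K$. On the $n$-dimensional quotient both factors are invertible, the first having determinant $1/\beta$. By the Cayley--Hamilton theorem, there are numbers $\alpha_j$ with $\alpha_0\ne0$ and $\sum_{j=0}^n\alpha_jKA_K^j=0$.

No measurement arrives during the gap, so \eqref{xhat} gives $\widehat x_{t+j+1}=A_K\widehat x_{t+j}+Be_{t+j}+w_{t+j}$ for $0\le j<n$. Hence $\sum_j\alpha_jp_{t+j}$ is a fixed linear combination of $e_t,\dots,e_{t+n}$ and of the coordinates of $w_t,\dots,w_{t+n-1}$. In both cases of \eqref{alt}, we conclude that
\[
\|p_t\|_2^2\le c_4\Big(1+\sum_{j=0}^{n+1}\|e_{t+j}\|_2^2\Big).
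\]

\textbf{Conclusion.} The event $\mathcal O_t$ is independent of $p_t$ and has probability $\og(1-\og)^n>0$. Integrating over it, averaging in $t$, and using \eqref{balance}, we get
\[
\langle p^2\rangle\le c_5\big(\beta\langle e^2\rangle+\tr(SQ)\big)=c_5(1-\varrho)\langle p^2\rangle .
\]
So a linear controller can stabilize only if $\varrho\le1-1/c_5$. But $\varrho\uparrow1$ as $\on\downarrow\on_c$, while by Theorem~\ref{thm:closed} the plant is stabilizable for every $\on>\on_c$. This proves the theorem.

\end{document}
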